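# STATIONARITY AND MIXING OF A NONLINEAR ARCH MODEL: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

The nonlinear ARCH model of Saïdi and Zakoïan is studied with no assumption on the law of the innovations. Necessary and sufficient conditions are obtained for strict stationarity, for $\beta$-mixing, for a geometric mixing rate and for the existence of each moment. When the regimes keep switching, the solution is uniformly mixing, even for discrete innovations. When the model reduces to a linear ARCH(1), $\beta$-mixing is characterized by a Hausdorff dimension condition on the innovations. The proofs use coupling and projection theorems.

**1. Introduction.** Statistical theory for the ARCH and GARCH models of Engle [8] and Bollerslev [2] rests on stationarity, mixing and moments. For linear specifications these are usually read from a random affine recursion, as in Nelson [16]. Saïdi and Zakoïan [20] introduced a model with no such representation,

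$$
\varepsilon_t=\sigma_t\eta_t,\qquad \sigma_t^2=\omega+\alpha\varepsilon_{t-1}^2\mathbb 1_{\{\varepsilon_{t-1}^2>k\varepsilon_{t-2}^2\}},\qquad t\in\mathbb Z, \tag{1.1}
$$

where $(\eta_t)$ is i.i.d., $\sigma_t>0$, and we take $\omega,\alpha,k>0$. They assume that $E\eta_t=0$, $E\eta_t^2=1$ and that $\eta_t^2$ has a density which is positive on the whole half-line. Their main theorem gives a strictly stationary solution which is geometrically $\beta$-mixing and has a moment of some order. They also give a sufficient condition for moments of even order.

The purpose of this paper is to find the exact range of validity of each of these conclusions, for an arbitrary law of $\eta_t$. Let $a$ and $b$ be the essential infimum and supremum of $\eta_t^2$. We prove that a strictly stationary solution exists if and only if

$$
\alpha a<k,\qquad\text{or}\qquad b\le ka,\qquad\text{or}\qquad E\log(\alpha\eta_t^2)<0, \tag{1.2}
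$$

and that it is then unique. The solution is homoskedastic, or switches regime forever, or is a linear ARCH(1). In the switching case, which contains the setting of [20], it is $\phi$-mixing with geometric rate. In the linear case, with $\eta_t^2$ nonconstant, it is $\beta$-mixing if and only if the following holds.

ASSUMPTION D. *For some $n\ge1$, the law of $(\eta_1^2,\dots,\eta_n^2)$ is not carried by a Borel set of Hausdorff dimension zero.*

Outside the homoskedastic case, $E|\varepsilon_t|^{2p}$ is finite if and only if $E[(\alpha\eta_t^2)^p\mathbb 1_{\{\alpha\eta_t^2\ge k\}}]<1$.

We know of no earlier improvement of [20] for model (1.1). Sharp stability and tail results for other threshold models were obtained by Cline and Pu [7] and Cline [6]. As in their work, our moment condition comes from the behavior of the model at large values, but their assumptions include a density. The mixing theorems for GARCH-type models in [4, 5, 11, 12] also require an absolutely continuous component in the innovation law, and Andrews [1] showed that discrete innovations can destroy mixing in an autoregression. The dimension criterion appears to be new even for the standard ARCH(1).

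The switching case is treated by coupling from the past, in the sense of Propp and Wilson [18]. The linear case follows a scheme familiar from Bourgain, Furman, Lindenstrauss and Mozes [3], in which a small initial dimension is increased by a projection theorem. We use the theorem of Ren and Wang [19].

Section 2 collects the tools from geometric measure theory. Section 3 treats, in turn, the deterministic model, stationarity, the linear recursion, mixing and moments.

**2. Some results on dimensions and projections.** For a finite Borel measure $\nu$ on a Euclidean space, write $\dim\nu\ge d$ if $\nu$ vanishes on all Borel sets of Hausdorff dimension less than $d$. Call $\nu$ *$d$-Frostman* if $\nu(B(x,r))\le Cr^d$ for some $C$ and all $x,r$. The following facts are standard ([10], Chapter 10).

- (F1) If $\nu$ is $d$-Frostman, then $\dim\nu\ge d$.
- (F2) If $\dim\nu\ge d>d'$, then $\sup_r r^{-d'}\nu(B(x,r))<\infty$ for $\nu$-almost every $x$. Hence $\nu$ is a countable sum of $d'$-Frostman measures.
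- (F3) If $\nu$ is not carried by a set of dimension zero, there are $d,C>0$ and a compact set $F$ with $\nu(F)>0$ such that $\nu(B(x,r))\le Cr^d$ for all $x\in F$ and $r>0$.

We identify the affine map $g(x)=ux+v$ with the point $(u,v)$. For measures $\theta$ on the plane and $\nu$ on the line, $\theta\cdot\nu$ denotes the image of $\theta\otimes\nu$ under $(g,x)\mapsto g(x)$. Up to a dilation, $\theta\cdot\delta_x$ is an orthogonal projection of $\theta$.

THEOREM 2.1 (Falconer [9]; see [15], Chapter 5). *If $\theta$ is a compactly supported $\tau$-Frostman measure on the plane, $1<\tau\le2$, then the set of $x$ for which $\theta\cdot\delta_x$ is not absolutely continuous has dimension at most $2-\tau$.*

Let $\delta=2^{-j}$. A nonempty finite family $\mathcal P$ of dyadic $\delta$-squares is a *$(\delta,d,C)$-set* if every ball of radius $r\in[\delta,1]$ meets at most $Cr^d|\mathcal P|$ of them. The *$\delta$-tube* associated with a dyadic $\delta$-square $q\subset[-1,1]\times\mathbb R$ is the union of the lines $\{v=\lambda u+y\}$, $(\lambda,y)\in q$. A family of tubes is a $(\delta,d,C)$-set if the associated squares form one.

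THEOREM 2.2 (Ren and Wang [19], Theorem 4.1). *Given $d\in(0,1]$, $\tau\in(0,2]$ and $\zeta>0$, there are $\zeta',c>0$ such that the following holds for all small $\delta$. Let $\mathcal P$ be a $(\delta,\tau,\delta^{-\zeta'})$-set of squares in $[0,1)^2$. For each $p\in\mathcal P$, let $\mathcal T(p)$ be a $(\delta,d,\delta^{-\zeta'})$-set of $M$ tubes meeting $p$. Then the total number of distinct tubes is at least*
$$cM\delta^{-\min\{\tau,(d+\tau)/2,1\}+\zeta}.$$

We need a version for measures. Its deduction is of a standard kind (compare [17]), and we include it for completeness.

LEMMA 1. *Let $\theta$ and $\nu$ be finite measures with compact supports in $[0,\infty)^2$ and $[0,\infty)$. Suppose that $\dim\theta\ge\tau$ and $\dim\nu\ge d$, where $0<d\le1$ and $d\le\tau\le2$. Then $\dim(\theta\cdot\nu)\ge\min\{(d+\tau)/2,1\}$. If $d+\tau>2$, then $\theta\cdot\nu$ is absolutely continuous.*

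PROOF. By (F2), after decreasing $d$ and $\tau$ arbitrarily little, we may assume that $\theta$ and $\nu$ are Frostman probability measures with these exponents. The last assertion then follows from Theorem 2.1. For the first, the substitution $(u,v,x)\mapsto(u/L,v/L^2,x/L)$ lets us assume that the supports lie in $[0,1)^2$ and $[0,1)$.

Suppose that $\theta\cdot\nu$ charges a set of dimension less than $w$, where $w<\min\{(d+\tau)/2,1\}$. Cover this set by arbitrarily short dyadic intervals $I$ with $\sum|I|^w\le1$, and group them by length. For arbitrarily small $\delta=2^{-j}$, we obtain a union $S$ of at most $\delta^{-w}$ dyadic $\delta$-intervals with $(\theta\cdot\nu)(S)\ge j^{-2}$. Below, implicit constants do not depend on $\delta$.

Call a dyadic $\delta$-square $p$ and a dyadic $\delta$-interval $J$ *incident* if $ux+v\in S$ for some $(u,v)\in p$ and some $x$ interior to $J$. Since $\nu$ has no atoms, the sum of $\theta(p)\nu(J)$ over incident pairs is at least $j^{-2}$. Squares and intervals of mass below $\delta^3$ contribute at most $2\delta$. Sort the others into $O(j)$ classes by the dyadic order of their mass. This yields a family $\mathcal P_0$ of squares with masses in $[m_1,2m_1)$ and a family $\mathcal J$ of intervals with masses in $[m_2,2m_2)$, having $\gtrsim j^{-4}/(m_1m_2)$ incident pairs.

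We have $|\mathcal P_0|\le1/m_1$ and $|\mathcal J|\le1/m_2$. So there are $\mathcal P\subset\mathcal P_0$ with $|\mathcal P|\gtrsim j^{-4}/m_1$ and an integer $M\gtrsim j^{-4}/m_2$ such that each $p\in\mathcal P$ is incident to at least $M$ intervals of $\mathcal J$. Keep exactly $M$ of them. For each retained pair, choose $(u,v)$ and $x$ as in the definition of incidence, and put in $\mathcal T(p)$ the tube whose square contains $(-x,ux+v)$. This tube meets $p$.

By the Frostman bounds, $\mathcal P$ is a $(\delta,\tau,O(j^4))$-set and each $\mathcal T(p)$ is a $(\delta,d,O(j^4))$-set. The total number of tubes is at most $|\mathcal J|\delta^{-w}\lesssim j^4M\delta^{-w}$. For small $\zeta$ and $\delta$, this contradicts Theorem 2.2. □

**3. Existence and mixing of stationary solutions.** Dividing $\varepsilon_t$ by $\sqrt\omega$, we assume in all proofs that $\omega=1$. Put $Z_t=\eta_t^2$, $Y_t=\varepsilon_t^2$ and $h_t=\sigma_t^2$, and let $Z$ have the law of $Z_t$. We distinguish three disjoint cases, called homoskedastic, switching and linear:

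- **(H)** $b\le ka$;
- **(S)** $b>ka$ and $a<k\min(b,1/\alpha)$;
- **(L)** $b>ka$, $a\ge k\min(b,1/\alpha)$ and $E\log(\alpha Z)<0$.

The first two inequalities in (L) force $a>0$, so the expectation is well defined. If $\alpha a<k$ and neither (H) nor (S) holds, then $a\ge kb$ and $\alpha b<1$, so (L) holds. It follows that the union of the three cases is (1.2).

3.1. *Coalescence in the deterministic model.* For inputs $z_1,z_2,\ldots\ge0$, consider

$$
y_t=h_tz_t,\qquad h_{t+1}=1+\alpha y_t\mathbb 1_{\{y_t>ky_{t-1}\}},\qquad t\ge1,
$$

started from any $y_0\ge0$ and $h_1\in[1,1+\alpha y_0]$. The *state* at time $t$ is $(h_{t+1},y_t)$. There is a *reset* at time $t$ if $y_t\le ky_{t-1}$, that is, if $h_{t+1}=1$. We always have

$$
z_t\le y_t\le(1+\alpha y_{t-1})z_t. \tag{3.1}
$$

LEMMA 2. *Under (S), there are $m\ge1$ and a Borel set $W$, with $q=\mathbb P\{(Z_1,\dots,Z_m)\in W\}>0$, such that for inputs in $W$ the state at time $m$ does not depend on the initial state.*

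PROOF. Suppose first that $a=0$. Take $m=3$ and

$$
W=\{z:\ (1+\alpha z_1)z_2\le kz_1,\ z_3\le kz_2\}. \tag{3.2}
$$

Then $q>0$, whether or not $Z$ has an atom at $0$. The function $y/(1+\alpha y)$ is increasing, so (3.1) gives $y_2\le ky_1$. Hence $y_3=z_3\le ky_2$, and the state at time 3 is $(1,z_3)$.

Now let $a>0$. By (S), we have $a<b$, and the support of $Z$ contains a point $c>a$ with $a\max(\alpha,1/c)<k$. Choose $a<a'<c'<c$ with $a'\max(\alpha,1/c')<k$. Put $u_l=c'\sum_{i=0}^l(\alpha c')^i$. Since $\alpha+1/u_l\to\max(\alpha,1/c')$, we can fix $l\ge1$ with $a'(\alpha+1/u_l)\le k$. We use the following observation.

(∗) If $z_j,\dots,z_{j+l}\ge c'$, $z_{j+l+1}\le a'$, and there is no reset at times $j,\dots,j+l-1$, then there is a reset at time $j+l+1$.

Indeed, $y_{j+l}\ge u_l$, and (3.1) applies.

*Case $k\ge1$.* Let $W$ be defined by
$$z_1\ge\dots\ge z_{l+1}\ge c',\qquad a'\ge z_{l+2}\ge z_{l+3}.$$
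It has positive probability by exchangeability. Along such inputs a reset at $t\ge1$ is followed by another, since $y_{t+1}=z_{t+1}\le z_t\le ky_t$. With (∗), this gives resets at times $l+2$ and $l+3$. The final state is $(1,z_{l+3})$.

*Case $k<1$.* We concatenate two sets of inputs. The first is defined by
$$c'\le z_1\le\dots\le z_{l+3},\qquad z_{l+4}\le a',$$
and again has positive probability. If there is no reset at a time $t\le l+2$, then
$$h_{t+1}=1+\alpha y_t>k(1+\alpha y_{t-1})\ge kh_t,$$
so $y_{t+1}>ky_t$ and there is none at $t+1$. If there is a reset at time 1, then $y_3\ge z_3\ge z_2=y_2$, so there is none at time 3. In either event no reset occurs at times $3,\dots,l+3$. By (∗), one occurs at time $l+4$.

Restart the clock after this reset, so that $h_1=1$. The state at time 1 is either $(1,z_1)$ or $(1+\alpha z_1,z_1)$, and it remains to merge these two trajectories. Put $h^*=\sum_{i\ge0}(\alpha c)^i\in(1,\infty]$, and choose $v\in\{a,c\}$ with $v\ne kah^*$. Apply the inputs $(c,\dots,c,a,v)$, with $n$ copies of $c$.

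On both trajectories $y_1\le\dots\le y_n$, so $y_t>ky_{t-1}$ for $2\le t\le n$. Also, as $n\to\infty$,
$$h_{n+1}\to h^*,\qquad y_{n+1}/y_n\to a\max(\alpha,1/c)<k.$$
For large $n$ both trajectories therefore reset at time $n+1$. Then $y_{n+2}=v$ is compared with $ky_{n+1}$, which tends to $kah^*\ne v$.

Thus, for a suitable $n$, all comparisons at times $2,\dots,n+2$ are strict and have the same outcomes on the two trajectories. By continuity this remains true for nearby inputs, and the two states at time $n+2$ then coincide. These inputs have positive probability, because $a$ and $c$ lie in the support of $Z$. □

3.2. *Strict stationarity.* Solutions are not assumed to be nonanticipative.

THEOREM 3.1. *Model (1.1) has a strictly stationary solution if and only if (1.2) holds. This solution is unique, nonanticipative and ergodic. Under (H) it is $\sqrt\omega\,\eta_t$. Under (L) it satisfies $\sigma_t^2=\omega+\alpha\varepsilon_{t-1}^2$.*

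PROOF. In each case the solution will be a fixed measurable function of $(\eta_t,\eta_{t-1},\dots)$, hence ergodic. We use the fact that a stationary sequence which is almost surely monotone is almost surely constant in time.

Assume (S). Almost surely, blocks $(Z_{j+1},\dots,Z_{j+m})\in W$ occur arbitrarily far in the past. Define the state at time $t$ by running the recursion from any state, starting before such a block completed by time $t$. By Lemma 2 the result does not depend on these choices. This defines a stationary solution, and every solution coincides with it.

Assume (H). Then $\varepsilon_t=\eta_t$ is a solution. Uniqueness is clear if $b=0$, so let $b>0$, which forces $k\ge1$. For any solution, a reset at $t$ gives $Y_{t+1}=Z_{t+1}\le ka\le kY_t$, which is a reset at $t+1$. A stationary solution therefore resets at all times or at none. In the latter event $(Y_t)$ is strictly increasing, which has probability zero by stationarity. Hence $h_t=1$.

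Finally, assume that $b>ka$ and $a\ge k\min(b,1/\alpha)$. We claim that any stationary process with $0<Y_t\le(1+\alpha Y_{t-1})Z_t$ satisfies

$$
(1+\alpha Y_t)Z_{t+1}>kY_t\qquad\text{a.s.} \tag{3.3}
$$

This is immediate if $\alpha a\ge k$. Otherwise $a\ge kb$ and $\alpha b<1$, and $k<1$ because $b>ka\ge k^2b$. By iteration and tightness,
$$Y_t\le\sum_{j\ge0}\alpha^jZ_t\cdots Z_{t-j}\le\frac b{1-\alpha b}.$$
Thus $(\alpha+1/Y_t)Z_{t+1}\ge a/b\ge k$. Equality throughout would require $a=kb<b$ and $Z_{t-j}=b$ for all $j\ge0$, which has probability zero. This proves (3.3).

By (3.3), if a stationary solution has no reset at $t$, it has none at $t+1$. So it resets at all times or at none. The first event implies $Z_{t+1}\le kZ_t$ for all $t$, and has probability zero since $b>ka$. Hence $h_{t+1}=1+\alpha Z_th_t$, and

$$
h_{t+1}\ge1+\sum_{j\ge0}\alpha^{j+1}Z_t\cdots Z_{t-j}. \tag{3.4}
$$

If $E\log(\alpha Z)\ge0$, the terms of this series almost surely do not tend to zero, and no stationary solution exists. If $E\log(\alpha Z)<0$, the series converges, and iteration and tightness give equality in (3.4). Conversely, the series then defines a stationary linear ARCH(1) process. By (3.3) it has no resets, so it solves (1.1). □

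3.3. *Markov chain results for the linear recursion.* In this subsection $(A_t)$ is any i.i.d. sequence of positive, nonconstant variables, with law $\mu$, such that $E|\log A_1|<\infty$ and $E\log A_1<0$. Let $\mathbf P$ be the transition kernel of $h_{t+1}=1+A_th_t$ on $[1,\infty)$. Its invariant law $\pi$ is that of
$$h=1+\sum_{n\ge1}\Pi_n,\qquad \Pi_n=A_1\cdots A_n.$$
With $\|\cdot\|$ denoting the supremum over Borel sets, put
$$\bar\beta(n)=\int\|\mathbf P^n(x,\cdot)-\pi\|\,\pi(dx).$$
Write $g_y(x)=1+yx$, and $g_z=g_{z_1}\circ\dots\circ g_{z_n}$ for a vector $z$. Then $\mathbf P^n(x,\cdot)$ is the image of $\mu^{\otimes n}$ under $z\mapsto g_z(x)$. We say that $\mu$ satisfies D if some $\mu^{\otimes n}$ is not carried by a set of dimension zero.

THEOREM 3.2. *If $\mu$ does not satisfy D, then $\bar\beta(n)=1$ for all $n$. If it does, then $\bar\beta(n)\to0$. If in addition $EA_1^r<\infty$ for some $r>0$, the convergence is geometric.*

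We prove two lemmas first. The first uses a conditional symmetrization, in the spirit of Grincevičius [13].

LEMMA 3. *The measure $\pi$ vanishes on Borel sets of Hausdorff dimension zero.*

PROOF. Let $\mathcal G$ be generated by the unordered pairs $\{A_{2j-1},A_{2j}\}$, $j\ge1$. Exchanging the members of the $j$th pair changes only the term $\Pi_{2j-1}$ of $h$. So, given $\mathcal G$, the law of $h$ is a translate of that of $\sum_j\xi_jc_j$, where the $\xi_j$ are independent and uniform on $\{0,1\}$, and
$$c_j=\Pi_{2j-2}|A_{2j-1}-A_{2j}|,\qquad \Pi_0=1.$$

Since $\sum c_j<\infty$ and $A_1$ is nonconstant, there are $\gamma>0$ and an integer $L\ge1$ such that the event $\{c_1>\gamma,\ c_1>2\sum_{i>L}c_i\}$ has positive probability. Apply the ergodic theorem to the shift by $L$ pairs. Almost surely there are $\mathcal G$-measurable indices $j_1<j_2<\cdots$, spaced at least $L$ apart, with $j_l=O(l)$ and
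$$c_{j_l}>\gamma\Pi_{2j_l-2},\qquad c_{j_l}>2\sum_{l'>l}c_{j_{l'}}.$$
By the law of large numbers, $c_{j_l}\ge e^{-Cl}$ for all $l$, with a finite $\mathcal G$-measurable $C>0$.

Condition also on the $\xi_j$ with $j\notin\{j_1,j_2,\dots\}$. Two values of the sum whose digits first differ at $j_l$ are at least $c_{j_l}/2$ apart. An interval of length less than $e^{-Cl}/2$ therefore has conditional probability at most $2^{-l}$. The conditional law is thus Frostman with a positive exponent, and (F1) gives the result. □

LEMMA 4. *If $\mu$ satisfies D, there are $N_*\ge1$ and a nonzero finite measure $\theta_*$ on affine maps such that, for every $x\ge1$, the measure $\theta_*\cdot\delta_x$ is absolutely continuous and is dominated by $\mathbf P^{N_*}(x,\cdot)$.*

PROOF. By (F3), there are $n\ge1$, $s\in(0,1]$, $C>0$ and a compact set $F\subset(0,\infty)^n$ with $\mu^{\otimes n}(F)>0$ such that
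$$\prod_{i=1}^n\mu([z_i-r,z_i+r])\le(Cr^s)^n,\qquad z\in F,\ r>0.$$
Put $L_r=\{y:\mu([y-r,y+r])\le Cr^s\}$. Every $z\in F$ has a coordinate in $L_r$, whose index may depend on $r$. Moreover,

$$
\mu(L_r\cap I)=O(r^s)\quad\text{for every interval $I$ of length }O(r). \tag{3.5}
$$

Let $\theta_1$ be the image of $\mu^{\otimes n}|_F$ under $z\mapsto g_z$, and let $\theta_N$ be its $N$th convolution power for composition. Then $\theta_N$ has compact support in $(0,\infty)^2$, and $\theta_N\cdot\delta_x\le\mathbf P^{nN}(x,\cdot)$. Let $\mathcal H(N,d)$ be the statement that $\dim(\theta_N\cdot\delta_x)\ge d$ for all $x\ge1$.

*Step 1: $\mathcal H(1,s)$ holds.* The value $g_z(x)$ is affine in $z_i$, with slope at least $z_1\cdots z_{i-1}$, which is bounded away from zero on $F$. Let $I$ be an interval of length $r$. By (3.5) and Fubini's theorem, the set
$$\{z\in F:\ z_i\in L_r,\ g_z(x)\in I\}$$
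has measure $O(r^s)$. Summing over $i$ shows that $\theta_1\cdot\delta_x$ is $s$-Frostman.

*Step 2: $\mathcal H(N,d)$ implies $\dim\theta_{N+1}\ge d+s$.* The measure $\theta_{N+1}$ is the image of $\theta_N\otimes\mu^{\otimes n}|_F$ under $(f,z)\mapsto f\circ g_z$. Define
$$w_i=g_{z_1}\circ\dots\circ g_{z_{i-1}}(1)\ge1,\qquad x_i=(g_{z_{i+1}}\circ\dots\circ g_{z_n})^{-1}(0),$$
an empty composition being the identity. Neither depends on $z_i$, and $x_i$ is bounded on $F$. Since $g_{z_i}(0)=1$,

$$
f\circ g_z(x_i)=f(w_i). \tag{3.6}
$$

Fix $0<d'<d$. Let $\Omega_K$ be the set of $(f,z)$, with $z\in F$, such that
$$(\theta_N\cdot\delta_{w_i})\big(B(f(w_i),\rho)\big)\le K\rho^{d'}\qquad\text{for all }\rho>0\text{ and }i\le n.$$
By (F2) and Fubini's theorem, the sets $\Omega_K$ increase to a set of full measure.

Let $B$ be a ball of radius $r$ in the plane. Consider the pairs $(f,z)\in\Omega_K$ with $z_i\in L_r$ and $f\circ g_z\in B$, and fix the coordinates $z_j$, $j\ne i$. By (3.6), $f(w_i)$ lies in a fixed interval of length $O(r)$. By the definition of $\Omega_K$, this confines $f$ to a set of $\theta_N$-measure $O(Kr^{d'})$. Once $f$ is also fixed, the slope of $f\circ g_z$ is $z_i$ times a factor bounded away from zero. So $z_i$ lies in an interval of length $O(r)$, and (3.5) gives a further factor $O(r^s)$.

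Summing over $i$, we see that the part of $\theta_{N+1}$ coming from $\Omega_K$ is $(d'+s)$-Frostman. Now let $K\to\infty$ and $d'\uparrow d$.

*Step 3: iteration.* We have
$$\theta_{2N+1}\cdot\delta_x=\theta_{N+1}\cdot(\theta_N\cdot\delta_x).$$
By Step 2 and Lemma 1, $\mathcal H(N,d)$ implies $\mathcal H(2N+1,\min\{d+s/2,1\})$. After finitely many steps we reach $\mathcal H(N,1)$ for some $N$. Then $\dim\theta_{N+1}\ge1+s$, and the last assertion of Lemma 1 shows that $\theta_{2N+1}\cdot\delta_x$ is absolutely continuous for every $x\ge1$. □

PROOF OF THEOREM 3.2. If D fails, then $\mathbf P^n(x,\cdot)$ is carried by a set of dimension zero, since $z\mapsto g_z(x)$ is locally Lipschitz. By Lemma 3 it is singular with respect to $\pi$, so $\bar\beta(n)=1$.

Assume D. The support $\mathcal X$ of $\pi$ is closed, and is mapped into itself by $g_y$ for $\mu$-almost every $y$. Let $f_x$ be the density of $\theta_*\cdot\delta_x$, and let $c>0$ be the total mass of $\theta_*$. The map $x\mapsto f_x$ from $\mathcal X$ to $L^1$ is a pointwise limit of continuous maps, obtained by convolving with an approximate identity. By Baire's theorem it has a point of continuity.

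Hence there is an open interval $O$ with $\pi(O)>0$ such that $\int\min(f_x,f_{x'})\ge c/2$ for $x,x'\in O\cap\mathcal X$. Almost surely, $g_{A_1}\circ\dots\circ g_{A_n}\to h$ uniformly on bounded sets. For each $R$ and all large $n$, this random map therefore sends $[1,R]$ into $O$ with probability at least $\pi(O)/2$. Put $\kappa=c\pi(O)/4$, which does not depend on $R$. We obtain an $n_R$ such that

$$
\|\mathbf P^n(x,\cdot)-\mathbf P^n(x',\cdot)\|\le1-\kappa,\qquad x,x'\in\mathcal X\cap[1,R],\quad n\ge n_R. \tag{3.7}
$$

Let $\Delta(x,x')$ be the decreasing limit of the left-hand side as $n\to\infty$. If $(X,X')$ is a coupling of $\mathbf P^n(x,\cdot)$ and $\mathbf P^n(x',\cdot)$, then $\Delta(x,x')\le E\Delta(X,X')$. A maximal coupling and (3.7) give $\sup\Delta\le(1-\kappa)\sup\Delta$ on $\mathcal X^2$. Thus $\Delta=0$ there, and $\bar\beta(n)\to0$ by dominated convergence.

For the rate we use the argument of Hairer and Mattingly [14]. If $EA_1^r<\infty$, then $\rho=EA_1^p<1$ for some $p\in(0,1]$. Put $V(x)=x^p$ and $K=1/(1-\rho)$, so that $\mathbf P^nV\le\rho^nV+K$ and $\int V\,d\pi\le K$. Write $U=V(x)+V(x')$. Fix $n$ such that $\rho^n\le1/2$ and the bound (3.7) holds whenever $U\le8K$. Set
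$$D(x,x')=\mathbb 1_{\{x\ne x'\}}(1+\zeta U),\qquad \zeta=\kappa/(12K).$$
Under the maximal coupling of the $n$-step laws,
$$
ED(X,X')\le\begin{cases}1-\kappa+\zeta(U/2+2K)\le1-\kappa/2,&U\le8K,\\ 1+3\zeta U/4,&U>8K.\end{cases}
$$
So $ED(X,X')\le\lambda D(x,x')$ on $\mathcal X^2$, for a constant $\lambda<1$. Iterating and integrating gives $\bar\beta(jn)\le\lambda^j(1+2\zeta K)$. □

3.4. *$\beta$-mixing.* Let $\mathcal A=\sigma(\varepsilon_t,t\le0)$ and $\mathcal B_n=\sigma(\varepsilon_t,t\ge n)$. The mixing coefficients are
$$
\beta(n)=E\sup_{B\in\mathcal B_n}|\mathbb P(B\mid\mathcal A)-\mathbb P(B)|,\qquad
\phi(n)=\sup_{\substack{A\in\mathcal A,\ \mathbb P(A)>0\\ B\in\mathcal B_n}}|\mathbb P(B\mid A)-\mathbb P(B)|,
$$
and $\beta(n)\le\phi(n)$. We can now state our main theorem.

THEOREM 3.3. *Assume (1.2), and let $(\varepsilon_t)$ be the strictly stationary solution of (1.1).*

(i) *Under (H), and under (L) with $\eta_t^2$ constant, $(\varepsilon_t)$ is i.i.d.*

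(ii) *Under (S), with $m$ and $q$ as in Lemma 2,*
$$\beta(n)\le\phi(n)\le(1-q)^{\lfloor(n-1)/m\rfloor}.$$

(iii) *Under (L) with $\eta_t^2$ nonconstant, $(\varepsilon_t)$ is $\beta$-mixing if and only if Assumption D holds. If D fails, then $\beta(n)=1$ for all $n$. If D holds, the rate is geometric if and only if $E|\eta_t|^r<\infty$ for some $r>0$, and $(\varepsilon_t)$ is $\phi$-mixing if and only if $\alpha b<1$.*

REMARK 1. In the setting of [20] we have $a=0$ and $b=\infty$, so (S) holds for all $\alpha$ and $k$. Part (ii) strengthens $\beta$-mixing to $\phi$-mixing, with an explicit rate given by $m=3$ and (3.2). The same bound holds for every law with $a=0<b$.

REMARK 2. Assumption D holds for the Cantor distribution and fails for every discrete law. It cannot be restricted to $n=1$. To see this, split the binary digits into rapidly growing blocks. Let $\mu_1$ have fair random digits on the even blocks and zeros elsewhere, and define $\mu_2$ likewise on the odd blocks. Both have dimension zero, but $\mu_1*\mu_2$ is uniform. Their average satisfies D with $n=2$ and not with $n=1$.

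REMARK 3. Theorem 3.2 also characterizes $\beta$-mixing for the standard ARCH(1), that is, $k=0$, when $E|\log\eta_t^2|<\infty$. It applies equally to the volatility process of a GARCH(1,1). We do not determine when the weaker property of strong mixing holds in case (iii) if D fails.

PROOF OF THEOREM 3.3. In case (i), $\sigma_t$ is constant.

For (ii), divide $\{1,\dots,n-1\}$ into $\lfloor(n-1)/m\rfloor$ disjoint blocks of length $m$, discarding any remainder. Let $G$ be the event that the inputs on at least one block belong to $W$. On $G$, the sequence $(\varepsilon_t)_{t\ge n}$ is a function of $(\eta_t)_{t\ge1}$. Hence both $G$ and $B\cap G$ are independent of $\mathcal A$, for every $B\in\mathcal B_n$. It follows that
$$|\mathbb P(B\mid A)-\mathbb P(B)|=|\mathbb P(B\cap G^c\mid A)-\mathbb P(B\cap G^c)|\le\mathbb P(G^c),$$
which is the stated bound.

For (iii), take $A_t=\alpha Z_t\ge\alpha a>0$ in Section 3.3. Here $h_{t+1}=1+\alpha\varepsilon_t^2$, while $(\varepsilon_t)_{t\ge n}$ is a function of $h_n$ and $(\eta_t)_{t\ge n}$. The Markov property gives
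$$\bar\beta(n)\le\beta(n)\le\bar\beta(n-1),\qquad \phi(n)\le\sup_{x\in\mathcal X}\|\mathbf P^{n-1}(x,\cdot)-\pi\|.$$
Theorem 3.2 now yields the criterion D and the sufficiency of a moment for the geometric rate.

For the remaining claims, note that $\alpha a<1$ and

$$
\mathbf P^n(x,[1,M])=0\qquad\text{for }x>M(\alpha a)^{-n}. \tag{3.8}
$$

Choose $M$ with $\pi([1,M])\ge1/2$. Then $\mathbb P\{h>M(\alpha a)^{-n}\}\le2\bar\beta(n)$. A geometric rate therefore gives $h$ a finite moment of some positive order. The same then holds for $Z$, since $h\ge A_1$.

If $\alpha b<1$, then $\mathcal X$ is bounded, so (3.7) holds on all of $\mathcal X$ and $\phi(n)\to0$ geometrically. If $\alpha b\ge1$, then $\mathcal X$ is unbounded. In that case (3.8) gives $\phi(n)\ge\pi([1,M])$ for every $M$, so $\phi(n)=1$. □

EXAMPLE. Let $\eta_t$ be symmetric, with $\eta_t^2$ uniform on $\{1/2,3/2\}$. For $1/3<k<3$ and $\alpha<2k$, the solution is geometrically $\phi$-mixing. For $k\le1/3$, a stationary solution exists exactly when $\alpha<2/\sqrt3$, and it is never $\beta$-mixing. If instead $\eta_t^2$ has the Cantor distribution on $[1/2,3/2]$, the stationary solution is geometrically $\beta$-mixing whenever it exists.

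3.5. *Existence of moments.* Under (H) the solution is bounded. For the other cases, define
$$\Lambda(p)=E\big[(\alpha\eta_t^2)^p\mathbb 1_{\{\alpha\eta_t^2\ge k\}}\big].$$

THEOREM 3.4. *Assume (S) or (L). For every real $p>0$, $E|\varepsilon_t|^{2p}<\infty$ if and only if $\Lambda(p)<1$. In particular, $\varepsilon_t$ has a finite moment of some positive order if and only if $\eta_t$ does.*

PROOF. On $\{h_t>1\}$ we have $Y_{t-1}=(h_t-1)/\alpha$, and therefore

$$
h_{t+1}=1+\alpha Z_th_t\mathbb 1_{\{\alpha Z_t>k(1-1/h_t)\}}. \tag{3.9}
$$

Also, $EY_t^p=Eh_t^p\,EZ^p$.

Suppose that $EY_t^p<\infty$, and put $u=E[h_t^p\mathbb 1_{\{h_t>1\}}]<\infty$. We have $u>0$, since otherwise $Z_t\le kZ_{t-1}$ almost surely, which is (H). If $\Lambda(p)>0$, stationarity and (3.9) give
$$u\ge E\big[(1+\alpha Z_th_t)^p\mathbb 1_{\{h_t>1,\ \alpha Z_t\ge k\}}\big]>\Lambda(p)u.$$
Hence $\Lambda(p)<1$.

Conversely, suppose that $\Lambda(p)<\rho<1$. Then $EZ^p<\infty$. By dominated convergence,
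$$x^{-p}E\big(1+\alpha Zx\mathbb 1_{\{\alpha Z>k(1-1/x)\}}\big)^p\to\Lambda(p)\qquad\text{as }x\to\infty.$$
We use (3.9) for large $h_t$, and $h_{t+1}\le1+\alpha Z_th_t$ otherwise. This gives
$$E[h_{t+1}^p\mid\eta_s,\ s<t]\le\rho h_t^p+C$$
for some constant $C$. By iteration, Jensen's inequality and stationarity,
$$E\min(h_0^p,M)\le E\min\{\rho^nh_0^p+C/(1-\rho),\,M\}.$$
Letting $n\to\infty$ and then $M\to\infty$ shows that $Eh_0^p<\infty$.

For the last assertion, necessity follows from $Y_t\ge Z_t$. Suppose that $Z$ has a finite moment of some positive order. If $\alpha a<k$, then $\Lambda(p)\to\mathbb P(\alpha Z\ge k)<1$ as $p\to0$. Otherwise (L) holds, and $\Lambda(p)=E(\alpha Z)^p<1$ for small $p$. □

EXAMPLE. Let $\eta_t$ be standard normal, with density $\varphi$ and distribution function $\Phi$. With $u=\sqrt{k/\alpha}$, the variance of $\varepsilon_t$ is finite exactly when
$$2\alpha\{u\varphi(u)+1-\Phi(u)\}<1.$$
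Table 1 compares this with the sufficient condition of [20].

TABLE 1
*Upper limits on $\alpha$ for a finite second moment, with standard normal innovations*

| $k$ | 3 | 6.455 | 12.652 | 43.297 | 137.715 |
|---|---|---|---|---|---|
| Sufficient bound of [20] | 1 | 1.291 | 1.807 | 3.936 | 9.181 |
| Exact threshold (rounded) | 1.64 | 2.33 | 3.40 | 7.67 | 18.1 |
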